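\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\id}{\mathrm{id}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\si}{\sigma}
\newcommand{\eps}{\varepsilon}

\title[Solutions and monodromy of the qKZB equations]
{Hypergeometric solutions of the elliptic qKZB equations and their
monodromy: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Felder, Tarasov and Varchenko showed that one elliptic hypergeometric integral
satisfies two systems of quantum Knizhnik--Zamolodchikov--Bernard (qKZB)
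equations, in which the modulus $\tau$ and the step $p$ exchange roles. The
first system gives solutions and the second gives their monodromy. We present a
short self-contained proof. A partial fraction identity expresses the analytic
continuation that defines the integral as a finite sum of integrals over flat
tori. The equations then follow from one translation of the integration
variables. Neither formal solutions nor the topology of hyperplane arrangements
is needed, and two of the original hypotheses are dropped.
\end{abstract}

\maketitle

\section{Introduction}

This paper gives a short proof of the theorem of Felder, Tarasov and Varchenko
\cite[Theorem 31]{FTV2} on hypergeometric solutions of the qKZB equations, and
of the monodromy formulae that go with it.

The qKZB equations, introduced in \cite{F}, are the system
\[
\Psi(z+p\delta_j)=K_j(z,\la,\tau,p)\,\Psi(z),\qquad j=1,\dots,n,
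\]
where $\delta_1,\dots,\delta_n$ is the standard basis of $\C^n$. The $K_j$ are
difference operators in an auxiliary variable $\la$. They are built from
$R$-matrices of the elliptic quantum group $E_{\tau,\eta}(sl_2)$ and depend on
highest weights $\La_1,\dots,\La_n$ with sum $2m$. The system is an elliptic
version of the qKZ equations of \cite{FR}.

The first result of \cite{FTV2} is that an $m$-dimensional integral $u$ solves
this system, up to explicit diagonal factors. The second is that $u$ also
solves the system with $\tau$ and $p$ interchanged, so that the monodromy of the
solutions is given by $R$-matrices of $E_{p,\eta}(sl_2)$.

The main obstacle is analytic. An integral over the real torus represents $u$
when $\im\eta<0<\im\eta\La_k$, and these inequalities contradict
$\sum\La_k=2m$. So $u$ has to be defined by analytic continuation. In
\cite{FTV2} the equations are first solved modulo coboundaries, using the formal
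solutions of \cite{FTV1}. The poles of the integrand form an infinite
arrangement of hyperplanes, whose topological type is shown to be constant, and
the torus is carried along by an isotopy. That the result is single-valued is a
further step, done as in \cite[Theorem 5.7]{TV1}. The extension to integer
weights in \cite{MV} rests on this proof. For related integrals, continuation by
moving one contour at a time is developed in \cite[Section 10]{R}, see also
\cite{AK}, and cycles depending on the parameters are used in
\cite[Section 5.3]{IN}.

We avoid curved cycles altogether. The idea is visible in the identity
\[
\frac1{(1-x_1)(1-x_2)}=\frac1{1-x_1x_2}
\Bigl(\frac{x_1}{1-x_1}+\frac1{1-x_2}\Bigr).
\]
If $x_1x_2$ does not depend on the integration variable, it puts two poles that
could pinch the contour into different summands. In each summand the contour can
then be translated out of the way. In $m$ variables the denominators are the
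arrows of a directed graph, and the same identity removes its oriented cycles.
This gives a continuation that is single-valued by construction, together with
the location of its poles (Theorem \ref{cont}). The qKZB equations then come
from a functional equation in one variable, \eqref{key}. The proof uses only
Cauchy's theorem, the identity theorem and elementary properties of theta
functions. The assumptions of \cite{FTV2} that $\im\eta<0$ and that $\tau,p$ are
independent over $\Z$ turn out to be unnecessary.

Several ingredients are due to others. Deriving equations of qKZ type from an
exchange relation and a cyclic relation goes back to Smirnov's form factor
axioms \cite{S}. It is the standard method for integral solutions, see
\cite{TV0} and, in the elliptic case, \cite{FTV1,K}. Lemmas \ref{basis} and
\ref{exch} are from \cite{FTV1}, and Lemma \ref{trans} is essentially in
\cite{FTV2}; we include short proofs so that nothing is imported from those
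papers. Partial fractions of the above kind go back to Elliott \cite{E} and are
standard in MacMahon's partition analysis \cite{X}. Our contribution is their
use for the continuation, which we have not seen before, and the direct proof
that this makes possible.

Section \ref{sq} defines the qKZB operators, and Section \ref{sw} the weight
functions and $R$-matrices. The integral is constructed in Section \ref{si}.
The main theorem is Theorem \ref{main} in Section \ref{ss}. The monodromy is
computed in Section \ref{sm}.

\section{The qKZB equations}\label{sq}

Fix positive integers $n,m,N$ and complex numbers
$\tau,p,\eta,\La_1,\dots,\La_n$ with $\im\tau>0$, $\im p>0$, $\eta\ne0$.
Put $a_k=\eta\La_k$.

Let $V_\La$ have basis $e_0,e_1,\dots$, with $he_j=(\La-2j)e_j$, and let
$V=V_{\La_1}\otimes\dots\otimes V_{\La_n}$. Upper indices in parentheses
indicate the factors on which an operator acts. For $L\in\Z_{\ge0}^n$ put
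$|L|=\sum L_k$ and $e_L=e_{L_1}\otimes\dots\otimes e_{L_n}$. The eigenvalue of
$h^{(k)}$ on $e_L$ is denoted $h_k=\La_k-2L_k$. If $\sum\La_k=2m$, the vectors
$e_L$ with $|L|=m$ span the zero weight space $V[0]$.

The $R$-matrix $R_{\La,\La'}(x,\la;\tau)$ is an operator on
$V_\La\otimes V_{\La'}$ commuting with $h^{(1)}+h^{(2)}$. Its definition is
given in Section \ref{sR}. On $V[0]$-valued meromorphic functions of $\la$, let
$R_{j,l}(x)$ be multiplication by
\[
R_{\La_j,\La_l}\Bigl(x,\ \la-2\eta\sum_{k<l,\ k\ne j}h^{(k)};\ \tau\Bigr)^{(j,l)},
\]
and let $\Gamma_j$ replace $\la$ by $\la-2\eta h_j$ in the coefficient of each
$e_L$. The qKZB operators with modulus $\tau$ and step $p$ are
\begin{multline*}
K_j(z,\la,\tau,p)=R_{j,j-1}(z_j-z_{j-1}+p)\cdots R_{j,1}(z_j-z_1+p)\\
\times\Gamma_j\,R_{j,n}(z_j-z_n)\cdots R_{j,j+1}(z_j-z_{j+1}).
\end{multline*}

\section{Weight functions and $R$-matrices}\label{sw}

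In this section $\sum\La_k$ is arbitrary, and we assume that
$2d\eta\notin\Z+\tau\Z$ for $0<d<m$.

\subsection{Weight functions}
The Jacobi theta function
\[
\theta(x)=\theta(x;\tau)=2e^{\pi i\tau/4}\sin\pi x\prod_{q\ge1}
(1-e^{2\pi iq\tau})(1-e^{2\pi i(q\tau+x)})(1-e^{2\pi i(q\tau-x)})
\]
is odd, has simple zeros at $\Z+\tau\Z$, and satisfies
$\theta(x+1)=-\theta(x)$ and
$\theta(x+\tau)=-e^{-2\pi ix-\pi i\tau}\theta(x)$.

Let $\si$ be a linear ordering $\prec$ of $\{1,\dots,n\}$. The natural ordering
is denoted $\id$ and is usually omitted from the notation. Put
$\eps_{kl}=1,0,-1$ according as $k\prec l$, $k=l$, $k\succ l$. For $|L|=m$ put
\begin{equation}\label{lak}
\la_k=\la-\eta h_k-2\eta\sum_{l\prec k}h_l=\hat\la+\eta\sum_l\eps_{kl}h_l,
\qquad \hat\la=\la-\eta\sum_lh_l .
\end{equation}
Note that $\hat\la$ does not depend on $L$ or $\si$.

\begin{definition}
A \emph{colouring of type $L$} is a map $c:\{1,\dots,m\}\to\{1,\dots,n\}$ that
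takes each value $k$ exactly $L_k$ times. Put
\begin{multline*}
W_c^\si=\prod_{r=1}^m\Bigl(\theta(t_r-z_{c(r)}+\la_{c(r)})
\prod_{k\ne c(r)}\theta(t_r-z_k-\eps_{c(r)k}\,a_k)\Bigr)\\
\times\prod_{r<s}\theta(t_r-t_s+2\eta\,\eps_{c(r)c(s)}).
\end{multline*}
Let $W_L^\si$ be the sum of the $W_c^\si$ over all colourings of type $L$, and
let $W^\si(t,z,\la;\tau)=\sum_{|L|=m}W_L^\si\,e_L$.
\end{definition}

These are the weight functions $\omega_L$ of \cite{FTV1,FTV2} with their common
denominator cleared:
\begin{equation}\label{omega}
W_L=\omega_L\prod_{r,k}\theta(t_r-z_k-a_k)\prod_{r<s}\theta(t_r-t_s+2\eta).
\end{equation}
Each $W^\si_c$ is entire in $t$. Permuting the $t_r$ permutes the quotients
$W_c^\si/\prod_{r<s}\theta(t_r-t_s)$, so $W_L^\si$ is antisymmetric in $t$.

\subsection{Transformation properties}
Let $D_k^\si(\la)$ be the diagonal operator whose eigenvalue on $e_L$ is
\begin{equation}\label{D}
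\exp\pi i\Bigl(h_k\la_k+\eta\La_k\sum_l\eps_{lk}\La_l\Bigr).
\end{equation}
In terms of $\alpha(\la)=\exp(-\pi i\la^2/4\eta)$ we have
\begin{equation}\label{alpha}
e^{\pi ih_k\la_k}=\frac{\alpha(\la-2\eta\sum_{l\preceq k}h_l)}
{\alpha(\la-2\eta\sum_{l\prec k}h_l)},
\end{equation}
so $D_k=D_k^\id$ is the operator $D_k$ of \cite{FTV2}. Complex powers of
$D_k^\si$ and $\alpha$ are defined by multiplying the displayed exponents. Put
\[
\Theta(t,z;\tau)=\prod_{r,k}\theta(t_r-z_k)\prod_{r<s}\theta(t_r-t_s).
\]

\begin{lemma}\label{trans}
The ratio $W^\si/\Theta$ is $1$-periodic in each $t_r$ and $z_k$. It is
multiplied by $e^{-2\pi i\hat\la}$ under $t_r\to t_r+\tau$, and by
$e^{\pi i\La_k\hat\la}D_k^\si(\la)^{-1}$ under $z_k\to z_k+\tau$.
\end{lemma}

\begin{proof}
Each $W_c^\si/\Theta$ is a product of ratios $\theta(x+b)/\theta(x)$. Such a
ratio is $1$-periodic and acquires the factor $e^{\mp2\pi ib}$ under
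$x\to x\pm\tau$. Hence the two multipliers are $e^{2\pi iA}$ and $e^{2\pi iB}$,
where (with $k=c(r)$ in the first formula)
\[
A=-\la_k+\sum_l\eps_{kl}(a_l-2\eta L_l),\qquad
B=L_k\la_k-a_k\sum_l\eps_{lk}L_l .
\]
By \eqref{lak}, $A=-\hat\la$ and
\[
2B+h_k\la_k+\eta\La_k\sum_l\eps_{lk}\La_l
=\La_k\Bigl(\la_k+\eta\sum_l\eps_{lk}h_l\Bigr)=\La_k\hat\la.\qedhere
\]
\end{proof}

\subsection{$R$-matrices}\label{sR}

\begin{lemma}\label{basis}
For generic $z,\la$, the functions $W_L^\si$, $|L|=m$, form a basis of a space
that does not depend on $\si$.
\end{lemma}

\begin{proof}
They lie in the space of entire antisymmetric functions $W(t)$ such that
$W/\Theta$ has multipliers $1$ and $e^{-2\pi i\hat\la}$ in each $t_r$. Such a
$W$ vanishes when $t_r-t_s\in\Z+\tau\Z$. So $W/\prod_{r<s}\theta(t_r-t_s)$ is
entire and symmetric, and in each variable it lies in a fixed $n$-dimensional
space of theta functions of order $n$. The dimension is therefore at most
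$\binom{n+m-1}m$, which is the number of indices $L$.

To prove independence, relabel so that $\si=\id$. Let $t^L$ be a point whose
coordinates are the members of the $n$ strings
\[
z_k+a_k,\quad z_k+a_k-2\eta,\quad\dots,\quad z_k+a_k-2(L_k-1)\eta .
\]
Suppose that $W_c(t^L)\ne0$. The first member of the $k$th string has colour at
least $k$, because of the factors $\theta(t_r-z_k-a_k)$. Colours do not decrease
along a string, because of the factors $\theta(t_r-t_s\pm2\eta)$. Hence the type
$L'$ of $c$ satisfies $\sum kL'_k\ge\sum kL_k$, with equality only if the $k$th
string has colour $k$ for every $k$. The matrix $(W_{L'}(t^L))$ is thus
triangular. Each diagonal entry is a single product of factors
$\theta(\la+\mathrm{const})$, $\theta(z_k-z_l+\mathrm{const})$ with $k\neq l$,
and $\theta(\pm2d\eta)$ with $0<d<m$. It is nonzero for generic $z,\la$.
\end{proof}

Consequently there are unique matrices $T^{\si',\si}(z,\la;\tau)$ with
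\begin{equation}\label{T}
W^{\si'}=T^{\si',\si}\,W^\si .
\end{equation}
They are meromorphic in $z,\la$, as one sees by evaluating at the points $t^L$.
By uniqueness $T^{\si'',\si'}T^{\si',\si}=T^{\si'',\si}$, and they depend only
on the differences of the $z_k$.

\begin{definition}[\cite{FTV1,FTV2}]
For $n=2$, the restriction of $R_{\La_1,\La_2}(z_1-z_2,\la;\tau)$ to the span of
the $e_L$ with given $|L|$ is the matrix $T^{\si,\id}$, where $\si$ is the
ordering $2\prec1$. On $e_0\otimes e_0$ it is $1$.
\end{definition}

By \eqref{omega} it makes no difference whether $W$ or $\omega$ is used here.
Only the weight spaces with $|L|\le m$ will be needed.

\begin{lemma}\label{exch}
Let $k$ immediately follow $j$ in $\si$, and let $\si'$ be obtained by
interchanging them. Then
\[
T^{\si',\si}=R_{\La_j,\La_k}\Bigl(z_j-z_k,\ \la-2\eta\sum_{l\prec j}h^{(l)};\
\tau\Bigr)^{(j,k)},
\]
where $\prec$ refers to $\si$.
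\end{lemma}

\begin{proof}
Group the colourings according to the set $S=c^{-1}\{j,k\}$ and the values of
$c$ outside $S$. Within a group, the factors of $W_c$ that involve only
$z_j,z_k$ and the $t_r$ with $r\in S$ form a term of a weight function for
$n=2$, with parameter $\la-2\eta\sum_{l\prec j}h_l$. The other factors depend
neither on the colouring of $S$ nor on the relative order of $j$ and $k$. Now
apply the definition of $R$ to each group.
\end{proof}

For given $j$, let $\si_+$ and $\si_-$ be obtained from the natural ordering by
moving $j$ to the first and to the last place respectively. Moving $j$ to the
right one step at a time, we get from Lemma \ref{exch} that on $V[0]$
\begin{equation}\label{K}
K_j(z,\la,\tau,p)=T^{\id,\si_+}(z+p\delta_j,\la;\tau)\;\Gamma_j\;
T^{\si_-,\id}(z,\la;\tau).
\end{equation}

\section{Integration}\label{si}

\subsection{The phase function}
The elliptic gamma function \cite{Ru} is
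\[
\gamma(x)=\prod_{q,q'\ge0}
\frac{1-e^{2\pi i(-x+(q+1)p+(q'+1)\tau)}}{1-e^{2\pi i(x+qp+q'\tau)}} .
\]
It is symmetric in $\tau$ and $p$. The product shows that
$\gamma(x)\gamma(p+\tau-x)=1$ and
\[
\gamma(x+p)=C_\tau e^{\pi ix}\theta(x;\tau)\gamma(x),
\]
where $C_\tau\ne0$ is holomorphic in $\tau$. Applying the last formula for both
periods gives
$\gamma(x+p+\tau)=-C_\tau C_p\,\theta(x;\tau)\theta(x;p)\gamma(x)$.

The phase function of \cite{FTV2} is
\[
\Omega=\prod_{r,k}\Omega_{a_k}(t_r-z_k)\prod_{r<s}\Omega_{-2\eta}(t_r-t_s),
\qquad \Omega_a(x)=\frac{\gamma(x+a)}{\gamma(x-a)} .
\]
We move the denominators of the weight functions into it. Put
\[
\rho_a(x)=\frac{\Omega_a(x)}{\theta(x-a;\tau)\theta(x-a;p)}
=-C_\tau C_p\,\gamma(a+x)\gamma(a-x)
\]
and
\[
\Delta=\prod_{r,k}\rho_{a_k}(t_r-z_k)\prod_{r<s}\rho_{-2\eta}(t_r-t_s).
\]
Then by \eqref{omega}
\begin{equation}\label{same}
\Omega\,\omega_L(t,z,\la;\tau)\,\omega_M(t,z,\mu;p)
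=\Delta\,W_L(t,z,\la;\tau)\,W_M(t,z,\mu;p).
\end{equation}
The shift formula for $\gamma$ gives
\[
\frac{\rho_a(x+p)}{\rho_a(x)}
=-e^{2\pi ix+\pi ip}\,\frac{\theta(x+a;\tau)}{\theta(x+p-a;\tau)} .
\]
Since $-e^{2\pi ix+\pi ip}=\theta(x;p)/\theta(x+p;p)$, this can be written as
\begin{equation}\label{key}
\rho_a(x+p)\,\theta(x+p-a;\tau)\,\theta(x+p;p)
=\rho_a(x)\,\theta(x+a;\tau)\,\theta(x;p).
\end{equation}

\subsection{Analytic continuation}
In this subsection the parameters $w=(z,a,\eta,\tau,p)$ are independent
variables, ranging over the convex domain $X\subset\C^{2n+3}$ given by
$\im\tau>0$, $\im p>0$. Let $X_0\subset X$ be the open set where $\im\eta<0$ and
$\im a_k>|\im z_k|$ for all $k$. Let $\Sigma\subset X$ be the locally finite
union of the hyperplanes
\begin{align}
z_k-z_l+a_k+a_l-2d\eta+qp+q'\tau&\in\Z,&&1\le k,l\le n,\quad 0\le d\le m-1,
\label{S1}\\
-2d\eta+qp+q'\tau&\in\Z,&&2\le d\le m,\label{S2}
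\end{align}
where $q,q'\in\Z_{\ge0}$. It does not meet $X_0$.

We use Cauchy's theorem in the following form. The integral of a function that
is $N$-periodic in each $t_r$ over the torus $[0,N]^m+\beta$ does not change
when $\beta$ moves, as long as the function is holomorphic on the moving torus.

\begin{thm}\label{cont}
For $w\in X\setminus\Sigma$ there is a linear form $H\mapsto\langle H\rangle_w$
on the entire functions of $t\in\C^m$ that are $N$-periodic in each variable,
with the following properties.
\begin{enumerate}
\item[(i)] If $w\in X_0$, then
$\langle H\rangle_w=\int_{[0,N]^m}\Delta(t,w)H(t)\,dt$.
\item[(ii)] If $H$ depends holomorphically on $w\in X$, and possibly on further
parameters, then $\langle H\rangle_w$ is meromorphic in all of them and
holomorphic for $w\notin\Sigma$.
\end{enumerate}
\end{thm}

By the identity theorem, (i) and (ii) determine these forms uniquely.

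\begin{proof}
Put $t_0=0$. Each factor in the denominators of the gamma functions in $\Delta$
has the form $1-x_e$, where
\[
x_e=e^{2\pi i(t_r-t_s+b_e)},\qquad r,s\in\{0,\dots,m\},\quad r\ne s.
\]
Regard it as an arrow $e$ from the vertex $r$ to the vertex $s$, with label
$b_e$. Apart from a summand $qp+q'\tau$, the label is $a_k-z_k$ if $s=0$, it is
$a_k+z_k$ if $r=0$, and it is $-2\eta$ otherwise. On $X_0$ all labels have
positive imaginary part.

Let $e_1,\dots,e_g$ be an oriented cycle without repeated vertices. Then
$y=x_{e_1}\cdots x_{e_g}$ does not depend on $t$. The equation $y=1$ has the
form \eqref{S1} if the cycle passes through $0$, and the form \eqref{S2} if it
does not. Moreover,
\begin{equation}\label{pf}
1=\frac1{1-y}\sum_{v=1}^g x_{e_1}\cdots x_{e_{v-1}}(1-x_{e_v}).
\end{equation}

Let $U$ be a convex open set that meets $X_0$ and has compact closure in $X$.
Choose $B>0$ so that $\im b_e>-B$ on $U$ for all $e$. Let $Q\subset\C^m$ be the
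tube where $|\im(t_r-t_s)|<(m+1)B$ for all $0\le r,s\le m$. All but finitely
many arrows satisfy $\im b_e>(m+1)B$ on $U$. Hence
$\Delta=A/\prod_{e\in E}(1-x_e)$, where $E$ is finite and $A$ is holomorphic on
$Q\times U$ and $1$-periodic in $t$.

If $E$ contains an oriented cycle, multiply by \eqref{pf}. Each of the resulting
terms has one arrow fewer in its denominator. Repeating this, we arrive at a
finite sum
\[
\Delta=\sum_\nu G_\nu(w)\,\frac{A_\nu(t,w)}{\prod_{e\in E_\nu}(1-x_e)} .
\]
Here $G_\nu$ is a product of factors $1/(1-y)$, the function $A_\nu$ is
holomorphic on $Q\times U$ and $1$-periodic in $t$, and $E_\nu$ contains no
oriented cycle.

Since $E_\nu$ is acyclic, there is a permutation $\kappa$ of $\{0,\dots,m\}$
with $\kappa(r)>\kappa(s)$ for every arrow $r\to s$ of $E_\nu$. Let
$\beta_\nu\in\C^m$ have coordinates $iB(\kappa(r)-\kappa(0))$. The torus
$[0,N]^m+\beta_\nu$ lies in $Q$, and on it $\im(t_r-t_s)\ge B$ for every arrow
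$r\to s$ of $E_\nu$. So on this torus $|x_e|<1$ for all $e\in E_\nu$ and
\emph{all} $w\in U$. Therefore
\begin{equation}\label{formula}
\langle H\rangle_w=\sum_\nu G_\nu(w)\int_{[0,N]^m+\beta_\nu}
\frac{A_\nu(t,w)\,H(t)}{\prod_{e\in E_\nu}(1-x_e)}\,dt
\end{equation}
satisfies (ii) on $U$.

If $w\in U\cap X_0$, then $|x_e|<1$ for $e\in E_\nu$ on all the intermediate
tori $[0,N]^m+\zeta\beta_\nu$, $0\le\zeta\le1$. Cauchy's theorem moves each
torus back to $[0,N]^m$, which proves (i). Finally, $X$ is an increasing union
of such sets $U$, and the forms \eqref{formula} for these sets agree by the
identity theorem.
\end{proof}

\section{Solutions of the qKZB equations}\label{ss}

From now on we fix $\tau,p,\eta,\La_1,\dots,\La_n$ with
$\La_1+\dots+\La_n=2m$. We assume that the numbers
\begin{equation}\label{hyp}
2d\eta\quad(1\le d\le m),\qquad 2a_k-2d\eta\quad(1\le k\le n,\ 0\le d<m)
\end{equation}
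do not belong to $\Z+\tau\Z+p\Z$. These conditions are among those of
\cite{FTV2}. They ensure that Section \ref{sw} applies to both moduli, and that
$w\notin\Sigma$ for generic $z$. We write $\langle\,\cdot\,\rangle_z$ for
$\langle\,\cdot\,\rangle_w$.

Let $\xi$ be an entire function with period $4\eta N$, and put
\[
\phi(t,z,\la)=e^{-\pi i\la\mu/2\eta}\;
\xi\Bigl(p\la+\tau\mu-2\sum_ka_kz_k+4\eta\sum_rt_r\Bigr).
\]
Define functions of $z,\la,\mu$ with values in $V[0]\otimes V[0]$ by
\[
u^{\si,\si'}=\bigl\langle\phi\;W^\si(t,z,\la;\tau)\otimes
W^{\si'}(t,z,\mu;p)\bigr\rangle_z,\qquad u=u_\xi=u^{\id,\id}.
\]
The expression in brackets is $N$-periodic, because the two weight functions
change by the same sign under $t_r\to t_r+1$. By Theorem \ref{cont}, $u$ is
entire in $\la,\mu$ and meromorphic in $z$, with poles only on the hyperplanes
\eqref{S1} with $k\ne l$. By \eqref{same} it is the analytic continuation of the
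integral of $\phi\,\Omega\sum\omega_L\omega_M\,e_L\otimes e_M$ over $[0,N]^m$.
So it is the function $u^\xi$ of \cite{FTV2}.

\begin{thm}\label{main}
For $j=1,\dots,n$,
\begin{align}
u(z+p\delta_j)&=\bigl(K_j(z,\la,\tau,p)\otimes D_j(\mu)^{-1}\bigr)\,u(z),
\label{e1}\\
u(z+\tau\delta_j)&=\bigl(D_j(\la)^{-1}\otimes K_j(z,\mu,p,\tau)\bigr)\,u(z),
\label{e2}\\
u_\xi(z+\delta_j)&=u_{\xi_j}(z),\qquad\text{where }\ \xi_j(x)=\xi(x-2a_j).
\label{e3}
\end{align}
In particular, $u(z+\delta_j)=u(z)$ if $\xi$ is $2a_j$-periodic.
\end{thm}

Put $D^\si(\mu,z)=\prod_kD_k^\si(\mu)^{z_k/p}$ and
$\Psi=\Psi_\xi=(1\otimes D(\mu,z))\,u$. The first two equations have the
following immediate consequence.

\begin{corollary}\label{cor}
Let $f$ be a linear form on $V[0]$. For fixed $\mu$, the function
$(1\otimes f)\Psi$ solves the qKZB equations with modulus $\tau$ and step $p$.
For fixed $\la$, the function
$(f\otimes1)\bigl(\prod_kD_k(\la)^{z_k/\tau}\otimes1\bigr)u$ solves the qKZB
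equations with modulus $p$ and step $\tau$.
\end{corollary}

The theorem rests on the following cyclic relation. Fix $j$, and let $\si_\pm$
be as in \eqref{K}.

\begin{lemma}\label{cyc}
$u^{\si_+,\id}(z+p\delta_j)=\bigl(\Gamma_j\otimes D_j(\mu)^{-1}\bigr)\,
u^{\si_-,\id}(z)$.
\end{lemma}

\begin{proof}
Fix a colouring $c$ of type $L$ and an index $M$, with $|L|=|M|=m$. Let
$(t',z')$ be obtained from $(t,z)$ by adding $p$ to $z_j$ and to every $t_r$ of
colour $j$. Write $W_c^{\si_\pm}=Y_\pm Z_\pm$, where $Z_\pm$ is the product of
those theta functions whose argument contains exactly one shifted variable. Put
$\chi=\Theta(t,z;p)/\Theta(t',z';p)$. It is the exponential of an affine
function, and it is $1$-periodic in $t$.

\emph{Step 1.} For all values of the parameters,
\begin{equation}\label{step1}
(\Delta Z_+)(t',z')=\chi\cdot(\Delta Z_-)(t,z).
\end{equation}
We check this separately for each difference $x=t_r-z_k$ (with $a=a_k$) and
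$x=t_r-t_s$, $r<s$ (with $a=-2\eta$). If both or neither of its variables are
shifted, there is nothing to check. Suppose that only the first is shifted, so
that $x$ becomes $x+p$. Since $j$ is first in $\si_+$ and last in $\si_-$, the
corresponding factor is $\theta(x-a)$ in $Z_+$ and $\theta(x+a)$ in $Z_-$. The
required identity is then \eqref{key}. If only the second variable is shifted,
then $x$ becomes $x-p$ and the two signs are reversed. The required identity is
\eqref{key} with $x-p$ in place of $x$.

\emph{Step 2.} Let $H(t)$ be any entire function such that $Z_+H$ is
$N$-periodic. Then
\begin{equation}\label{step2}
\bigl\langle Z_+(t,z')\,H(t)\bigr\rangle_{z'}
=\bigl\langle\chi\,Z_-(t,z)\,H(t')\bigr\rangle_z .
\end{equation}
Indeed, keep $H$ fixed and let $w$ range over all of $X$. By Theorem \ref{cont}
it suffices to prove \eqref{step2} on the open set where
$\im a_k>|\im z_k|+\im p$ for all $k$ and $-2\im\eta>\im p$. There both sides
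are integrals over $[0,N]^m$, and no pole of $\Delta(\,\cdot\,,z')$ is met when
this torus is translated by $t'-t$. So \eqref{step2} follows from Cauchy's
theorem and \eqref{step1}.

\emph{Step 3.} Return to the fixed parameters, for which $\sum_kh_k=0$, and take
\[
H(t)=\phi(t,z',\la)\,Y_+(t,z',\la)\,W_M(t,z',\mu;p).
\]
Put $h_j=\La_j-2L_j$ and $\la'=\la-2\eta h_j$. By \eqref{lak}, for every $k$,
\begin{equation}\label{match}
\la_k\text{ computed from }(\si_+,\la)\quad\text{equals}\quad
\la_k\text{ computed from }(\si_-,\la').
\end{equation}
The three factors of $H(t')$ are as follows:
\begin{align*}
\phi(t',z',\la)&=e^{-\pi i\mu h_j}\,\phi(t,z,\la'),\\
Y_+(t',z',\la)&=Y_-(t,z,\la'),\\
\chi\,W_M(t',z',\mu;p)\,e_M&=e^{\pi i\mu h_j}\,W_M(t,z,\mu;p)\,D_j(\mu)^{-1}e_M .
\end{align*}
The first formula holds because $-2a_jp+4\eta L_jp=p(\la'-\la)$. The second
holds by \eqref{match}, since the differences and the signs $\eps$ that occur in
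$Y_\pm$ are unchanged. The third is Lemma \ref{trans} with modulus $p$ and
$\hat\mu=\mu$, applied to $z_j$ and to $L_j$ of the variables $t_r$.

Substitute these formulae into \eqref{step2}. The factors $e^{\pm\pi i\mu h_j}$
cancel, and summing over the colourings $c$ of type $L$ gives the
$e_L\otimes e_M$ component of the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Since $\langle\,\cdot\,\rangle_z$ is linear, \eqref{T} gives
\begin{equation}\label{uT}
u^{\si,\si'}=\bigl(T^{\si,\id}(z,\la;\tau)\otimes
T^{\si',\id}(z,\mu;p)\bigr)\,u .
\end{equation}
Together with Lemma \ref{cyc} this yields
\[
u(z+p\delta_j)=\bigl(T^{\id,\si_+}(z+p\delta_j,\la;\tau)\,\Gamma_j\,
T^{\si_-,\id}(z,\la;\tau)\otimes D_j(\mu)^{-1}\bigr)\,u(z),
\]
which is \eqref{e1} by \eqref{K}.

The functions $\Delta$ and $\phi$ are symmetric under
$(\tau,\la)\leftrightarrow(p,\mu)$. By uniqueness, so is
$\langle\,\cdot\,\rangle$. Hence this interchange only swaps the two tensor
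factors of $u$, and \eqref{e2} follows from \eqref{e1}.

Under $z_j\to z_j+1$ the function $\Delta$, and hence the form
$\langle\,\cdot\,\rangle$, is unchanged. Each of the two weight functions is
multiplied by $(-1)^m$, and $\xi$ is replaced by $\xi_j$. This proves
\eqref{e3}.
\end{proof}

\section{Monodromy of solutions}\label{sm}

By \eqref{e1}, $\Psi(z+p\delta_k)=(K_k(z,\la,\tau,p)\otimes1)\Psi(z)$. If an
operator acts only on $\mu$ and the second tensor factor, and is $p$-periodic in
every $z_k$, then it takes $\Psi$ to another solution of these equations. The
monodromy is expressed by operators of this kind. Put
\[
\tilde T^{\si',\si}(z)=D^{\si'}(\mu,z)\,T^{\si',\si}(z,\mu;p)\,D^\si(\mu,z)^{-1}.
\]

\begin{lemma}\label{per}
The matrix $\tilde T^{\si',\si}$ is $p$-periodic in each $z_k$.
\end{lemma}

\begin{proof}
By Lemma \ref{trans}, the shift $z_k\to z_k+p$ multiplies the vector
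$D^\si(\mu,z)W^\si(t,z,\mu;p)/\Theta(t,z;p)$ by the scalar
$e^{\pi i\La_k\mu}$, whatever $\si$ is. By Lemma \ref{basis},
$\tilde T^{\si',\si}$ is the only matrix that takes this vector for $\si$ to the
one for $\si'$.
\end{proof}

\subsection{Permutations of the variables}
Apply the construction of $\Psi$ to the pairs $(z_k,\La_k)$ listed in the order
$\si$, and identify the reordered tensor product with $V$. Since $\Delta$ and
$\phi$ are symmetric in these pairs, the result is
$(1\otimes D^\si)u^{\si,\si}$. As in \cite{FTV2}, carry it back to the original
equations by the $R$-matrices with modulus $\tau$:
\[
\Psi^\si=\bigl(T^{\id,\si}(z,\la;\tau)\otimes D^\si(\mu,z)\bigr)\,u^{\si,\si}.
\]

\begin{thm}[{\cite[Theorem 36]{FTV2}}]\label{perm}
We have $\Psi^\si=(1\otimes\tilde T^{\si,\id})\Psi$, and $\Psi^\si$ solves the
same equations as $\Psi$. If $\si$ interchanges $j$ and $j+1$, then
\[
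\tilde T^{\si,\id}=\tilde R_{\La_j,\La_{j+1}}
\Bigl(z_j-z_{j+1},\ \mu-2\eta\sum_{l<j}h^{(l)}\Bigr)^{(j,j+1)},
\]
where
\begin{multline*}
\tilde R_{\La,\La'}(x,\mu)=e^{2\pi i\eta\La\La'x/p}
\Bigl(\frac{\alpha(\mu)}{\alpha(\mu-2\eta h^{(2)})}\Bigr)^{x/p}\\
\times R_{\La,\La'}(x,\mu;p)
\Bigl(\frac{\alpha(\mu-2\eta(h^{(1)}+h^{(2)}))}
{\alpha(\mu-2\eta h^{(1)})}\Bigr)^{x/p}.
\end{multline*}
\end{thm}

\begin{proof}
The first sentence follows from \eqref{uT} and Lemma \ref{per}. Let $\si$
interchange $j$ and $j+1$, so that $T^{\si,\id}$ is the $R$-matrix of Lemma
\ref{exch}. By \eqref{D} and \eqref{alpha}, the exponents of $D_jD_{j+1}$ and of
$D_l$, $l\ne j,j+1$, are the same for both orderings. They involve $h^{(j)}$ and
$h^{(j+1)}$ only through their sum, so they commute with this $R$-matrix. With
$x=z_j-z_{j+1}$ we therefore get
\[
\tilde T^{\si,\id}=(D_{j+1}^\si)^{-x/p}\;T^{\si,\id}\;D_{j+1}^{\,x/p}.
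\]
Substituting \eqref{D} and \eqref{alpha} gives the formula.
\end{proof}

\subsection{Shifts by $\tau$ and by $1$}
Put $f_j(z)=\exp\bigl(2\pi i\eta\La_j\sum_l\La_l(z_j-z_l)/p\bigr)$ and
\[
\Psi_j(z)=\bigl(f_j(z)D_j(\la)\otimes1\bigr)\,\Psi(z+\tau\delta_j).
\]

\begin{thm}[{\cite[Theorem 38]{FTV2}}]\label{shift}
We have $\Psi_j=(1\otimes\tilde K_j)\Psi$, where
\[
\tilde K_j=f_j(z)\,D(\mu,z+\tau\delta_j)\,K_j(z,\mu,p,\tau)\,D(\mu,z)^{-1}.
\]
The operator $\tilde K_j$ is $p$-periodic in each $z_k$, so $\Psi_j$ solves the
same equations as $\Psi$.
\end{thm}

\begin{proof}
The formula is a restatement of \eqref{e2}. By \eqref{K}, with $\Gamma_j$ now
acting on $\mu$,
\[
\tilde K_j=\tilde T^{\id,\si_+}(z+\tau\delta_j)\,
\bigl[f_j(z)\,D^{\si_+}(\mu,z+\tau\delta_j)\,\Gamma_j\,D^{\si_-}(\mu,z)^{-1}\bigr]\,
\tilde T^{\si_-,\id}(z).
\]
By \eqref{D} and \eqref{match}, the exponent of $D_k^{\si_+}(\mu)$ minus that of
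$D_k^{\si_-}(\mu-2\eta h^{(j)})$ equals $2\pi i\eta\La_j\La_k$ for $k\ne j$, and
$-2\pi i\eta\La_j\sum_{l\ne j}\La_l$ for $k=j$. Hence
\[
D^{\si_+}(\mu,z)\,\Gamma_j\,D^{\si_-}(\mu,z)^{-1}=f_j(z)^{-1}\Gamma_j .
\]
The expression in square brackets is thus $D_j^{\si_+}(\mu)^{\tau/p}\,\Gamma_j$,
which does not depend on $z$. Lemma \ref{per} completes the proof.
\end{proof}

\begin{proposition}[{\cite[Proposition 39]{FTV2}}]
$\Psi_\xi(z+\delta_j)=\bigl(1\otimes D_j(\mu)^{1/p}\bigr)\Psi_{\xi_j}(z)$.
\end{proposition}

\begin{proof}
This follows from \eqref{e3} and the definition of $\Psi$.
\end{proof}

\begin{remark}
Our statements correct three misprints in the arXiv text of \cite{FTV2}. The
zero weight condition is printed there once as $\sum\La_k=m$. In $\tilde R$ the
factor $\eta$ is missing from the first exponential, and $\la$ stands for $\mu$.
The exponent of $f_j$ has the opposite sign. The identity
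$\Psi_j=(1\otimes\tilde K_j)\Psi$ holds with either sign, but the periodicity of
$\tilde K_j$ requires the sign used here.
\end{remark}

\end{document}
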